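\documentclass[a4paper,11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}

\title{Nested Separating Collections and the $k$-Distinct Language}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{$k$-Distinct language} over an alphabet of $n$ letters consists of the words of length $k$ in which no letter is repeated. The size of its smallest nondeterministic finite automaton (NFA) has been an open question since 2014. Ben-Basat, Gabizon and Zehavi proved a lower bound with base $2$ and an upper bound with base $4$, and Ben Basat recently lowered the upper bound to $3.918^kn^{\cO(1)}$. In this paper we show that the base is not $2$. For $n\geq k^2$, every NFA for the language has at least $(2+\sqrt5)^{k/2}/k^{\cO(1)}=\Omega(2.058^k)$ states. We also construct, deterministically, an NFA with $\cO(3.5^kn\log n)$ states and transitions. Both bounds come from viewing an NFA as a sequence of separating collections whose members form chains, and from studying products of such collections.

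As an application we show that pure dynamic programming cannot solve \textsc{Weighted $k$-Path} with base $2$. Every $(\min,+)$ circuit for the problem has size at least $2.05^k$ when $k$ is large and $n\geq k^2$, although the problem has an algorithm with running time $2^{k+o(k)}n^{\cO(1)}$.
\end{abstract}

\section{Introduction}

Let $U$ be an alphabet of $n$ letters and let $k\leq n$. The \emph{$k$-Distinct language} $L_k(U)$ is the set of words of length $k$ over $U$ whose letters are pairwise different. An automaton for $L_k(U)$ isolates a task shared by many parameterized algorithms, namely making sure that no element is used twice. For example, if we feed it the walks of a graph, then it accepts exactly the paths on $k$ vertices. The size of the smallest NFA for $L_k(U)$ was asked for in 2014~\cite{BB14}. Ben-Basat, Gabizon and Zehavi~\cite{BGZ} proved a lower bound with exponential base $2$, and turned the divide-and-color method~\cite{Chen} into an NFA of size $4^{k+o(k)}n^{\cO(1)}$. Recently, Ben Basat~\cite{BB26} obtained size $3.918^kn^{\cO(1)}$ from a gadget based on the small Witt design. The base of the lower bound has remained $2$.

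There were good reasons to expect that $2$ is the right answer. A state reached after $i$ letters determines a set that contains the letters already read and avoids the letters still to come. Each layer of the automaton is therefore a \emph{separating collection}, the object behind the representative set algorithms of Fomin, Lokshtanov and Saurabh~\cite{FLS} and of Fomin, Lokshtanov, Panolan and Saurabh~\cite{FLPS}. Taken alone, every layer can be realized by $2^{k+o(k)}\log n$ sets~\cite{NSS,FLS}. Moreover, Williams~\cite{Williams} solved \textsc{$k$-Path} in randomized time $2^kn^{\cO(1)}$, and Nederlof~\cite{Nederlof} gave a deterministic algorithm with running time $2^{k+o(k)}n^{\cO(1)}$ that also handles weights. An automaton, however, needs more than a good collection in each layer: the sets used along a run must be nested. The question is how much this costs.

\medskip\noindent
\textbf{Our results.}
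Our first result is that nesting costs an exponential factor. For $n\geq k^2$, every NFA for $L_k(U)$ has at least
\[
(2+\sqrt5)^{k/2}/k^{\cO(1)}=\Omega(2.058^k)
\]
states (Theorem~\ref{thm:lower}). In particular, there is no NFA of size $2^{k+o(k)}n^{\cO(1)}$. Some assumption on $n$ is necessary, because for $n=k$ the subsets of $U$ give an automaton with $2^k$ states.

Our second result is an NFA for $L_k(U)$ with $\cO(3.5^kn\log n)$ states and transitions, which can be constructed deterministically within the same time bound (Theorem~\ref{thm:upper}). This improves the base $3.918$ of~\cite{BB26}. The two bounds do not meet, and we do not determine the exact base.

\medskip\noindent
\textbf{Application.}
A dynamic programming algorithm is called \emph{pure} if its recurrence uses only minima and sums. Such algorithms are modeled by tropical circuits; see the book of Jukna~\cite{Jukna}. Jerrum and Snir~\cite{JS} showed that base $2$ is optimal for pure algorithms for the traveling salesperson problem. Kluk and Nederlof~\cite{KN} recently proved lower bounds in this model for problems parameterized by pathwidth. We show that tropical circuits for \textsc{Weighted $k$-Path} need size $2.05^k$ and that size $\cO(3.5^kn^2\log n)$ suffices (Theorem~\ref{thm:circuit}). The lower bound holds for arbitrary circuits, which may assemble the arcs of a path in any order and may join two large partial solutions. The algorithm of Nederlof~\cite{Nederlof} takes maxima as well as minima and sums. Our bound shows that no pure algorithm can match its running time.

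\medskip\noindent
\textbf{Our methods.}
Our upper bound builds on an idea that Fomin et al.~\cite{FLPS} developed for representative sets of product families: to combine separating collections that imitate biased random colorings. They also cut a product family into \emph{slices} by fixing part of a solution, so that each slice is much smaller than the whole.

The lower bound uses loosely similar slices. We fix a prefix and a suffix of the word, each of length a little below $k/2$, and leave a short middle part free. Few states are consistent with the fixed letters. This holds both at the start of the middle part and at its end. Yet the product of these two small slices has to serve every possible middle part, and one pair of states serves only the letters in the difference of two nested sets. Either the difference is small and many pairs are needed, or it is large and the two sets are poor separators. Lovett and Porat~\cite{LP} found a gap of a similar kind between static and incremental approximate membership structures. Their bound concerns online data structures, whereas our automata may guess the future.

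The upper bound uses a product of two constructions, each of which has base larger than $4$ on its own. The first hashes the letters into cells and is most expensive in the middle of the word. The second separates the two halves of the word and then hashes each half, so it is cheapest in the middle. A three-colored separating collection sends half of the letters to each construction. The expensive layers of the two factors then occur at different times.

Several ingredients of the upper bound are known. Hashing into more cells than letters goes back to H\"uffner, Wernicke and Zichner~\cite{HWZ}. Remembering the prefix in early layers and the suffix in late layers is taken from Ben Basat~\cite{BB26}, who also amplifies small automata by products. Keeping parts of the universe from reaching their worst case together is in the spirit of Zehavi's unbalanced cutting~\cite{Zehavi}. The final derandomization follows the universe reduction and splitting of~\cite{NSS,FLPS}.

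\section{Preliminaries}

\noindent
{\bf Words and automata.}
We write $[k]=\{1,\dots,k\}$ and $w=w_1\cdots w_k$. If $|U|\geq k^2$, then $L_k(U)$ contains at least a $1-\binom k2/|U|\geq 1/2$ fraction of $U^k$. The \emph{size} of an NFA is its number of states plus its number of transitions. Every transition reads one letter.

\medskip\noindent
{\bf Entropy.}
Logarithms are natural. For a probability vector we put $H(\lambda_1,\dots,\lambda_m)=-\sum_i\lambda_i\ln\lambda_i$, and we abbreviate $H(t)=H(t,1-t)$. We use the bound $\binom Nj\leq e^{NH(j/N)}$. We also use the following form of the weighted AM--GM inequality. If $x_1,\dots,x_m\geq0$ have sum at most $x$, and $a_1,\dots,a_m\geq 0$ have sum $a>0$, then
\begin{equation}\label{eq:amgm}
\prod_i x_i^{a_i}\leq x^a\,e^{-aH(a_1/a,\dots,a_m/a)}.
\end{equation}

\subsection{Nested separ}

We say that a set $F\subseteq U$ \emph{separates} a word $w\in U^k$ \emph{at} $I\subseteq[k]$ if, for every $i\in[k]$, we have $w_i\in F$ exactly when $i\in I$.

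\begin{definition}
A \emph{nested $n$-$k$-separating collection} is a sequence $(\cF_0,\dots,\cF_k)$ of families of subsets of an $n$-element set $U$, with $\cF_0=\{\emptyset\}$ and $\cF_k=\{U\}$, that has the following property. For every $w\in L_k(U)$ there is a chain $F_0\subseteq\dots\subseteq F_k$ such that $F_i\in\cF_i$ and $F_i$ separates $w$ at $[i]$ for all $i$. We call this a \emph{chain for $w$}. The \emph{size} of the collection is $\sum_i|\cF_i|$.
\end{definition}

If we drop the requirement that the sets form a chain, then each $\cF_i$ is just the family of sets of an $n$-$i$-$(k-i)$-separating collection in the sense of~\cite{FLS,FLPS}.

\subsection{Families of colorings}

\begin{proposition}[\cite{AYZ}]\label{prop:hash}
For an $n$-element set $U$ one can construct, in time $k^{\cO(1)}n\log n$, a family of $k^{\cO(1)}\log n$ maps $U\to[k^2]$ such that every $k$-element subset of $U$ is mapped injectively by one of them.
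\end{proposition}

The next lemma is the standard greedy covering argument; compare~\cite{NSS}.

\begin{lemma}\label{lem:greedy}
Let $|U|=n\geq s$, and fix a rational probability distribution on at most $2s$ colors. Consider an efficiently testable property of color sequences of length $s$ that holds with probability at least $\rho>0$ when the colors are drawn independently. Then one can construct, in time $n^{\cO(s)}$, a family of at most $\rho^{-1}s\ln n+1$ colorings of $U$ such that every $w\in L_s(U)$ receives a color sequence with this property under one of them.
\end{lemma}

\begin{proof}
In expectation, a random coloring serves at least a $\rho$ fraction of the words that have not been served so far. We find a coloring that does at least as well by the method of conditional expectations, coloring one letter at a time. There are at most $n^s$ words and $(2s)^s$ color sequences, so this takes time $n^{\cO(s)}$. After $j$ rounds at most $n^se^{-\rho j}$ words remain, which is less than one for $j>\rho^{-1}s\ln n$. Every round serves a new word, so there are also at most $n^s$ rounds.
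\end{proof}

\section{Lower bound for the $k$-Distinct language}\label{sec:lower}

In this section we bound the number of words that can be served by two nested sets from a given family. For $p,q\geq0$ with $0<p+q\leq1$, put $\delta=1-p-q$ and
\[
\Psi(p,q)=(p+q)\,H\!\left(\frac{p}{p+q}\right)+\frac{2-\delta}{4}\,H\!\left(\frac{\delta}{2-\delta}\right).
\]
The first term is the usual cost of separating $pk$ letters from $qk$ others. The second term comes from the $\delta k$ letters in between.

\begin{lemma}[Slice Lemma]\label{lem:slice}
Let $\cF$ be a family of subsets of an $n$-element set $U$. Let $I\subseteq J\subseteq[k]$, where $|I|=pk$, $|[k]\setminus J|=qk$ and $p+q>0$. Call a word $w\in U^k$ \emph{served} if there are sets $A\subseteq B$ in $\cF$ such that $A$ separates $w$ at $I$ and $B$ separates $w$ at $J$. Then the fraction of served words in $U^k$ is at most
\[
(n+1)^2\,|\cF|\,e^{-k\Psi(p,q)}.
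\]
\end{lemma}

\begin{proof}
There are at most $(n+1)^2$ choices for the sizes $|A|=\alpha n$ and $|B|=\beta n$. Fix such a choice, with $\alpha\leq\beta$, and put $\Delta=\beta-\alpha$. Let $\pi$ be the probability that a uniformly random word is served by sets of these sizes. It suffices to show that $\pi\leq|\cF|e^{-k\Psi(p,q)}$.

Let $X$ be the restriction of the word to the positions outside $J\setminus I$. Call a set \emph{consistent} with $X$ if it contains the letters at the positions in $I$ and avoids the letters at the positions outside $J$. Let $\mathcal A_X$ and $\mathcal B_X$ be the consistent members of $\cF$ of sizes $\alpha n$ and $\beta n$, respectively. For uniformly random $X$ we have
\begin{equation}\label{eq:slices}
\mathbb E|\mathcal A_X|\leq|\cF|\,\alpha^{pk}(1-\alpha)^{qk},
\qquad
\mathbb E|\mathcal B_X|\leq|\cF|\,\beta^{pk}(1-\beta)^{qk}.
\end{equation}

Now fix $X$. If the word is served, then its remaining $\delta k$ letters lie in $B\setminus A$ for some pair $(A,B)\in\mathcal A_X\times\mathcal B_X$ with $A\subseteq B$. For one such pair this has probability $\Delta^{\delta k}$. The conditional probability of being served is therefore at most
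\[
\min\bigl\{1,\ |\mathcal A_X|\,|\mathcal B_X|\,\Delta^{\delta k}\bigr\}
\leq\sqrt{|\mathcal A_X|\,|\mathcal B_X|\,\Delta^{\delta k}}.
\]
We average over $X$ and apply the Cauchy--Schwarz inequality and~\eqref{eq:slices}. With $u=\sqrt{\alpha\beta}$ and $v=\sqrt{(1-\alpha)(1-\beta)}$, this gives
\[
\pi\leq|\cF|\,\bigl(u^pv^q\Delta^{\delta/2}\bigr)^k.
\]

It remains to show that $u^pv^q\Delta^{\delta/2}\leq e^{-\Psi(p,q)}$. Put $z=u+v$. Since $2uv\leq\alpha(1-\alpha)+\beta(1-\beta)$, we have
\[
z^2\leq\alpha\beta+(1-\alpha)(1-\beta)+\alpha(1-\alpha)+\beta(1-\beta)=1-\Delta^2.
\]
Two applications of~\eqref{eq:amgm} now give
\[
u^pv^q\leq z^{1-\delta}e^{-(p+q)H(p/(p+q))}
\qquad\text{and}\qquad
(z^2)^{(1-\delta)/2}(\Delta^2)^{\delta/4}\leq e^{-\frac{2-\delta}{4}H(\delta/(2-\delta))}.
\]
Combining the two inequalities completes the proof.
\end{proof}

We can now prove the main theorem of this section.

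\begin{theorem}\label{thm:lower}
Let $|U|\geq k^2$. Every NFA that accepts all words of $L_k(U)$, and accepts no word with a repeated letter, has at least $(2+\sqrt5)^{k/2}/k^{\cO(1)}$ states.
\end{theorem}

\begin{proof}
After deleting letters and their transitions, we may assume that $n=|U|=k^2$. For a state $\sigma$, let $A(\sigma)$ be the set of letters that occur on some path from an initial state to $\sigma$. Let $\cF$ be the family of these sets. Then $|\cF|$ is at most the number of states.

Take $w\in L_k(U)$ and an accepting run $\sigma_0,\dots,\sigma_k$ for it. Every path to $\sigma_i$ extends to a path to $\sigma_{i+1}$, so $A(\sigma_i)\subseteq A(\sigma_{i+1})$. The set $A(\sigma_i)$ contains $w_1,\dots,w_i$. Suppose that it also contains $w_j$ for some $j>i$. Then some word containing $w_j$ leads to $\sigma_i$, and appending $w_{i+1}\cdots w_k$ gives an accepted word with a repeated letter. This is impossible, so $A(\sigma_i)$ separates $w$ at $[i]$.

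Let $r=\lfloor k/\sqrt5\rfloor$, $I=[r]$ and $J=[k-r]$. We have shown that every word of $L_k(U)$ is served in the sense of Lemma~\ref{lem:slice}. These words make up at least half of $U^k$, and hence
\[
|\cF|\geq\frac{e^{k\Psi(r/k,\,r/k)}}{2(k^2+1)^2}.
\]
The function $\Psi$ is smooth near $(1/\sqrt5,1/\sqrt5)$, so replacing $r/k$ by $1/\sqrt5$ changes the exponent by $\cO(1)$. To evaluate $\Psi$ there, put $\theta=\sqrt5-2$. For $\delta=1-2/\sqrt5$ we have $\delta/(2-\delta)=\theta^2$, and also $1-\theta^2=4\theta$. Therefore
\[
\Psi\Bigl(\tfrac1{\sqrt5},\tfrac1{\sqrt5}\Bigr)
=(1-\delta)\ln2-\frac{1-\delta}{2}\ln(4\theta)-\frac\delta4\ln\theta^2
=-\frac12\ln\theta=\frac12\ln(2+\sqrt5).\qedhere
\]
\end{proof}

Note that $\sqrt{2+\sqrt5}=2.0581\ldots$. The theorem also covers the convention of~\cite{BB26}, in which shorter words without repetitions are accepted too. Applying the last paragraph of the proof to $\cF=\bigcup_i\cF_i$ gives the following.

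\begin{corollary}
For $n\geq k^2$, every nested $n$-$k$-separating collection has size at least $(2+\sqrt5)^{k/2}/k^{\cO(1)}$.
\end{corollary}

\section{Upper bound for the $k$-Distinct language}\label{sec:upper}

For $t\in[0,1]$ define
\[
g(t)=1-\ln2+2H\!\left(\frac{\min\{t,1-t\}}2\right),
\qquad\text{and put}\qquad
\gamma=\frac12\ln2+\frac34\,g\!\left(\frac13\right).
\]
The function $g$ is continuous and satisfies $g(t)=g(1-t)$. It is concave, because $\min\{t,1-t\}/2$ is concave with values in $[0,1/4]$, where $H$ is concave and increasing. From $H(1/6)=\ln6-\frac56\ln5$ we get
\[
e^\gamma=e^{3/4}\,2^{-1/4}\,6^{3/2}\,5^{-5/4}=3.4992\ldots<3.5.
\]

The construction has three steps.
\begin{enumerate}
\item[(a)] {\bf Hashing (Lemma~\ref{lem:leaf}).} We build a nested collection whose layer at relative position $t$ has exponent $g(t)$.
\item[(b)] {\bf Product (Lemma~\ref{lem:product}).} We combine three such collections so that every layer has exponent at most $\gamma+o(1)$.
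\item[(c)] {\bf Splitting (Theorem~\ref{thm:upper}).} We use the result of (b) only for words of length about $\sqrt k$, and take a product of these small collections. This keeps both the construction time and the number of transitions small.
\end{enumerate}

\subsection{Nested separating collections from product families}

\begin{lemma}\label{lem:leaf}
For $n\geq r\geq1$ one can construct, in time $n^{\cO(r)}$, a nested $n$-$r$-separating collection $(\cG_0,\dots,\cG_r)$ with $|\cG_i|\leq(r\ln n+1)\,e^{r\,g(i/r)}$ for all $i$.
\end{lemma}

\begin{proof}
A uniformly random map $U\to[2r]$ is injective on $r$ given letters with probability
\[
\prod_{j=0}^{r-1}\Bigl(1-\frac j{2r}\Bigr)\geq\exp\Bigl(r\int_0^1\ln(1-x/2)\,dx\Bigr)=e^{-r(1-\ln2)}.
\]
By Lemma~\ref{lem:greedy} we obtain a family $\cH$ of at most $(r\ln n+1)e^{r(1-\ln2)}$ maps such that the letters of every word in $L_r(U)$ are mapped injectively by one of them. Define
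\[
\cG_i=
\begin{cases}
\{h^{-1}(S): h\in\cH,\ S\subseteq[2r],\ |S|=i\}&\text{if }i\leq r/2,\\
\{U\setminus h^{-1}(S): h\in\cH,\ S\subseteq[2r],\ |S|=r-i\}&\text{if }i>r/2.
\end{cases}
\]
The size bound follows from $\binom{2r}{j}\leq e^{2rH(j/2r)}$.

Given $w\in L_r(U)$, choose $h\in\cH$ that is injective on its letters. Put $G_i=h^{-1}(h(\{w_1,\dots,w_i\}))$ for $i\leq r/2$, and $G_i=U\setminus h^{-1}(h(\{w_{i+1},\dots,w_r\}))$ for $i>r/2$. Each $G_i$ separates $w$ at $[i]$. The sets increase within each of the two ranges. They also increase between the ranges, because the cells of a prefix are disjoint from the cells of any later suffix.
\end{proof}

\begin{lemma}[Product Lemma]\label{lem:product}
Let $s=4\ell^2$ for a positive integer $\ell$, and let $n\geq s$. One can construct, in time $n^{\cO(s)}$, a nested $n$-$s$-separating collection of size at most $e^{(\gamma+o(1))s}(\ln n)^3$. The term $o(1)$ tends to zero as $s\to\infty$ and does not depend on $n$.
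\end{lemma}

\begin{proof}
Divide the $s$ positions into $2\ell$ consecutive segments of length $2\ell$. Call a coloring $\chi:U\to\{0,1,2\}$ \emph{good} for $w\in L_s(U)$ if the following two conditions hold.
\begin{itemize}
\item Each of the first $\ell$ segments has $\ell$ letters of color $0$ and $\ell$ letters of color $1$.
\item Each of the last $\ell$ segments has $\ell$ letters of color $0$ and $\ell$ letters of color $2$.
\end{itemize}
Draw the colors $0,1,2$ with probabilities $\frac12,\frac14,\frac14$. A segment satisfies its condition with probability $\binom{2\ell}{\ell}8^{-\ell}\geq2^{-\ell}/(2\ell+1)$. So the coloring is good with probability at least $2^{-s/2}(2\ell+1)^{-2\ell}$. Lemma~\ref{lem:greedy} gives a family $\mathcal X$ that contains a good coloring for every word and has size
\[
|\mathcal X|\leq 2^{s/2}e^{o(s)}\ln n.
\]

\paragraph{Construction.}
Let $(\cG_i)$ and $(\cG'_i)$ be the collections of Lemma~\ref{lem:leaf} for $r=s/2$ and $r=s/4$, respectively. For $\chi\in\mathcal X$ with color classes $U_0,U_1,U_2$, define
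\[
\mathcal A^\chi_j=\{G\cap U_0:G\in\cG_j\},
\qquad
\mathcal B^\chi_j=
\begin{cases}
\{G\cap U_1:G\in\cG'_j\}&\text{if }0\leq j\leq s/4,\\
\{U_1\cup(G\cap U_2):G\in\cG'_{j-s/4}\}&\text{if }s/4< j\leq s/2.
\end{cases}
\]
The families of our collection are unions of product families:
\[
\cF_i=\bigcup_{\chi\in\mathcal X}\ \
\bigcup_{\substack{0\leq j,j'\leq s/2\\ j+j'=i,\ |j-j'|\leq\ell}}
\{A\cup B: A\in\mathcal A^\chi_j,\ B\in\mathcal B^\chi_{j'}\}.
\]
In particular, $\cF_0=\{\emptyset\}$ and $\cF_s=\{U\}$.

\paragraph{Correctness.}
Let $\chi\in\mathcal X$ be good for $w$. The subwords of $w$ in colors $0,1,2$ have lengths $s/2,s/4,s/4$, and all letters of color $1$ precede all letters of color $2$. Take a chain for the first subword in $(\cG_i)$, and chains for the other two in $(\cG'_i)$. By the definitions above, they yield increasing sequences $A_j\in\mathcal A^\chi_j$ and $B_j\in\mathcal B^\chi_j$. Among the letters of $w$, the set $A_j$ contains exactly the first $j$ of color $0$, and $B_j$ contains exactly the first $j$ of nonzero color.

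Suppose that $w_1\cdots w_i$ has $j$ letters of color $0$ and $j'$ other letters. Every completed segment contributes equally to $j$ and $j'$, so $|j-j'|\leq\ell$. Hence $F_i=A_j\cup B_{j'}$ belongs to $\cF_i$. These sets form a chain for $w$.

\paragraph{Size.}
Put $\tilde g(t)=g(2t)$ for $t\leq1/2$ and $\tilde g(t)=g(2t-1)$ for $t\geq1/2$. This function is continuous because $g(0)=g(1)$. Let $t=i/s$. In the definition of $\cF_i$, both $2j/s$ and $2j'/s$ are within $\ell/s=o(1)$ of $t$. By Lemma~\ref{lem:leaf} and uniform continuity,
\[
|\cF_i|\leq e^{(f(t)+o(1))s}(\ln n)^3,
\qquad\text{where}\qquad
f(t)=\frac12\ln2+\frac12\,g(t)+\frac14\,\tilde g(t).
\]
We have $f(t)=f(1-t)$, so we may assume that $t\leq1/2$. Then $\tilde g(t)=g(1-2t)$, and concavity gives
\[
\frac23\,g(t)+\frac13\,g(1-2t)\leq g\!\left(\frac{2t+(1-2t)}3\right)=g\!\left(\frac13\right).
\]
Thus $f(t)\leq\gamma$ for all $t$. Summing over the $s+1$ layers completes the proof.
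\end{proof}

\subsection{The automaton}

\begin{theorem}\label{thm:upper}
For $n=|U|\geq\max\{k,2\}$, there is an acyclic NFA for $L_k(U)$ of size
\[
e^{(\gamma+o(1))k}\,n\log n=\cO(3.5^kn\log n).
\]
It can be constructed deterministically within the same time bound.
\end{theorem}

\begin{proof}
Put $s=4\lceil k^{1/4}\rceil^2$ and $m=\lceil k/s\rceil$, so that $s=\Theta(\sqrt k)$, $m=\cO(\sqrt k)$ and $ms\leq k+s$. Apply Lemma~\ref{lem:product} to the universe $[\max\{k^2,s\}]$. In time $k^{\cO(s)}=e^{o(k)}$ we obtain a nested collection $(\cF_0,\dots,\cF_s)$ of size $M\leq e^{(\gamma+o(1))s}$.

\paragraph{Construction.}
We build one automaton for each map $h:U\to[k^2]$ from Proposition~\ref{prop:hash} and each partition of $[k^2]$ into $m$ consecutive, possibly empty, intervals. Its states are the tuples
\[
\bigl((i_1,F_1),\dots,(i_m,F_m)\bigr),\qquad F_b\in\cF_{i_b},\qquad\sum_b i_b\leq k.
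\]
The initial state has all $i_b=0$, and the accepting states are those with $\sum_bi_b=k$. Suppose that we read a letter $y$ and that $h(y)$ lies in the $b$th interval. If $i_b<s$, we may replace $(i_b,F_b)$ by $(i_b+1,F')$ for any $F'\in\cF_{i_b+1}$ with $F_b\subseteq F'$ and $h(y)\in F'\setminus F_b$. The other coordinates do not change. The final NFA is the union of these automata, with their initial states identified.

\paragraph{Correctness.}
Every accepted word has length $k$. After $y$ has been read, $h(y)$ stays in $F_b$, so $y$ cannot be read again. Conversely, let $w\in L_k(U)$, and choose $h$ that is injective on its letters. Since $ms\geq k$, some partition has at most $s$ of their images in each interval. The images in one interval, in the order in which they are read, form a word of length at most $s$ without repetitions. Extend it to such a word of length $s$ and take a chain for the extension. Following the initial parts of these $m$ chains gives an accepting run for $w$.

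\paragraph{Size and running time.}
There are at most $(k^2+1)^m=e^{o(k)}$ partitions. The number of states is therefore at most
\[
k^{\cO(1)}\log n\cdot e^{o(k)}\cdot M^m=e^{(\gamma+o(1))k}\log n.
\]
For a given state and letter, one of the automata has at most $M=e^{o(k)}$ candidates for $F'$, and each can be tested in time $k^{\cO(1)}$. The bounds on the number of transitions and on the running time follow.
\end{proof}

Making all states accepting gives the same bound for the convention of~\cite{BB26}.

\section{Application: Pure dynamic programming for $k$-Path}

In this section we consider the following problem.

\medskip
\noindent\fbox{\begin{minipage}{0.96\textwidth}
\textsc{Weighted $k$-Path}\\
{\bf Input:} A weight $x_{uv}\in\mathbb N\cup\{0\}$ for each arc of the complete digraph on $[n]$.\\
{\bf Task:} Compute the minimum weight of a \emph{$k$-path}, that is, a directed path with $k$ distinct vertices.
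\end{minipage}}
\medskip

\begin{definition}
A \emph{tropical circuit} is a directed acyclic graph with a designated output gate. Each gate is a variable $x_{uv}$, the constant $0$, or the minimum or the sum of two earlier gates. Its \emph{size} is the number of gates.
\end{definition}

A \emph{derivation} of a gate is a tree obtained by unfolding the circuit from that gate, keeping both inputs of each sum and one input of each minimum. Its \emph{content} is the multiset of arcs at its leaves. The value of a gate is the minimum weight of the content of one of its derivations. A derivation is \emph{shortest} if no derivation of the same gate has fewer arcs, counted with multiplicity. Every subtree of a shortest derivation is shortest. Replacing it by another shortest derivation of the same gate again gives a shortest derivation. The following lemma is an instance of the lower envelope argument of~\cite{JS}.

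\begin{lemma}\label{lem:envelope}
If a tropical circuit solves \textsc{Weighted $k$-Path}, then the contents of the shortest derivations of its output are exactly the $k$-paths.
\end{lemma}

\begin{proof}
Take any derivation of the output. Give weight $0$ to the arcs in its content and weight $1$ to all others. The output is then $0$, so the content contains a $k$-path.

Now take a $k$-path $P$. Give weight $1$ to its arcs and weight $k$ to all others. The output is $k-1$, so some derivation has exactly $k-1$ arcs, all from $P$. Its content contains a $k$-path and hence equals $P$. Thus the shortest derivations have $k-1$ arcs, and the lemma follows.
\end{proof}

\begin{theorem}\label{thm:circuit}
\textsc{Weighted $k$-Path} has tropical circuits of size $\cO(3.5^kn^2\log n)$. For all sufficiently large $k$ and all $n\geq k^2$, every tropical circuit for it has size at least $2.05^k$.
\end{theorem}

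\begin{proof}
For the upper bound, take the NFA of Theorem~\ref{thm:upper} and delete its unreachable states. Whenever a transition labeled $v$ enters a state $\sigma$, let $T(\sigma,v)$ be the minimum weight of a path that ends in $v$ and whose vertex sequence leads to $\sigma$. This value is $0$ in the first layer. In later layers it is the minimum of $T(\sigma',u)+x_{uv}$ over the transitions $(\sigma',v,\sigma)$ and the letters $u\neq v$ for which $T(\sigma',u)$ is defined. The output is the minimum over the accepting states. This uses $\cO(n)$ gates per transition.

For the lower bound, let $C$ be a circuit for the problem, and put $U=[k^2]$. For each $w\in L_k(U)$, fix a shortest derivation $T_w$ of the output whose content is the path $w$. The $i$th arc of this path is $w_iw_{i+1}$. For a node $x$ of $T_w$, let $c(x)$ be its gate, and let $E(x)\subseteq[k-1]$ be the set of indices of the arcs below $x$.

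\paragraph{Gates as separators.}
For a gate $c$, let $A(c)$ be the set of vertices in $U$ that have both an incoming and an outgoing arc in the content of some shortest derivation of $c$. Let $I(x)=\{i:i-1,i\in E(x)\}$. We ignore the first and last letters of $w$ and consider the \emph{inner word} $w_2\cdots w_{k-1}$. The following properties hold.
\begin{enumerate}
\item[(i)] The set $A(c(x))$ separates the inner word at $I(x)$.
\item[(ii)] If $x$ is a descendant of $y$, then $A(c(x))\subseteq A(c(y))$.
\item[(iii)] If neither of $x,y$ is a descendant of the other, then $A(c(x))\cap A(c(y))=\emptyset$.
\end{enumerate}
For (i), it is clear that $i\in I(x)$ implies $w_i\in A(c(x))$. If an inner position $i$ is not in $I(x)$, then some arc at $w_i$ is not below $x$. Suppose that $w_i\in A(c(x))$, and replace the subtree at $x$ by a derivation that witnesses this. The new content has at least three arcs at $w_i$, contrary to Lemma~\ref{lem:envelope}. For (ii), make the same replacement inside the subtree at $y$. For (iii), a common vertex would have four arcs after replacing both subtrees.

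\paragraph{Few possible position sets.}
A \emph{run} of $E(x)$ is a maximal interval of consecutive indices in it. Call $w$ \emph{tame} if every set $E(x)$ in $T_w$ has at most $1+3k/\ln k$ runs.

For each gate $c$ that occurs in a shortest derivation of the output, fix one such occurrence. Let $\Gamma_c$ be the set of arcs of that derivation that are not below the occurrence. Suppose that $c(x)=c$ in $T_w$ and that $E(x)$ has $j$ runs. By Lemma~\ref{lem:envelope}, the arcs below $x$ together with $\Gamma_c$ form a $k$-path. The last vertices of the $j$ runs have no outgoing arc below $x$, so all but at most one of them are tails of arcs in $\Gamma_c$. Thus at least $j-1$ letters of $w$ lie in a set of at most $k$ vertices that depends only on $c$. Since $|U|=k^2$, the words that are not tame make up at most a fraction
\begin{equation}\label{eq:wild}
|C|\,2^k\,k^{-3k/\ln k}=|C|\,2^ke^{-3k}
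\end{equation}
of $U^k$. For tame words we have $|I(x)|=|E(x)|-o(k)$, and there are only $e^{o(k)}$ possible sets $I(x)$.

\paragraph{Branches.}
Attach an extra leaf above the root of $T_w$ and regard the tree as unrooted. Its nodes of degree three are exactly the sum nodes. Give mass $1/(k-1)$ to each leaf that is an arc, and mass $0$ to all other nodes.

Deleting the edge above a node $x$ leaves two \emph{branches}. To the lower branch we assign the letter set $A(c(x))$ and the position set $I(x)$. To the upper branch we assign their complements in $U$ and in $\{2,\dots,k-1\}$. By (i), the letter set of a branch separates the inner word at its position set. Any two upper branches share the extra leaf. So by (ii) and (iii), disjoint branches have disjoint letter sets, and they also have disjoint position sets. If $w$ is tame, then a branch of mass $\lambda$ has $(\lambda+o(1))k$ positions.

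Call a sum node \emph{wide} if each of the three branches around it has mass in $[0.01,0.55]$. We claim that if there is no wide node, then there are two disjoint branches with masses in $[0.44,0.45]$. Take a centroid, that is, a node all of whose branches have mass at most $1/2$. It is not wide, so two of its branches have mass more than $0.49$. In each of these we move away from the centroid for as long as the mass $\lambda$ of the current branch exceeds $0.45$. Passing a node of degree two does not change $\lambda$. At a node of degree three, the branch behind us has mass $1-\lambda\in[0.5,0.55)$. The node is not wide, so one of the two forward branches has mass less than $0.01$. We enter the other one, whose mass is more than $\lambda-0.01>0.44$. For large $k$ a leaf has mass less than $0.45$, so the process stops at a branch of the required mass. This proves the claim.

\paragraph{Tame words with a wide node.}
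Fix the gate of the wide node and its three position sets $I_1,I_2,I_3$. There are $|C|e^{o(k)}$ choices. The gate and its two inputs determine three disjoint letter sets $A_1,A_2,A_3$, and the letters at $I_h$ must lie in $A_h$. By~\eqref{eq:amgm}, this holds for at most a fraction
\[
\prod_{h=1}^3\bigl(|A_h|/|U|\bigr)^{|I_h|}\leq e^{-(H(\lambda_1,\lambda_2,\lambda_3)-o(1))k}
\]
of all words, where $\lambda_1,\lambda_2,\lambda_3$ are the three masses. The extreme points of the set of probability vectors in $[0.01,0.55]^3$ are the permutations of $(0.55,0.44,0.01)$. By concavity, the entropy is therefore at least $H(0.55,0.44,0.01)>0.736$. So these words make up at most a fraction $|C|e^{-(0.736-o(1))k}$ of $U^k$.

\paragraph{Tame words without a wide node.}
Consider the two branches given by the claim. Let $A$ and $I$ be the letter set and position set of the first. Let $B$ and $J$ be the complements of the letter set and position set of the second. Then $A\subseteq B$ and $I\subseteq J$, and the sets $A$ and $B$ separate the inner word at $I$ and $J$, respectively. Both sets belong to the family of all sets $A(c)$ and their complements, which has at most $2|C|$ members.

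We apply Lemma~\ref{lem:slice} to the inner words, once for each of the $e^{o(k)}$ choices of $I$ and $J$. The parameters $p$ and $q$ are within $o(1)$ of $[0.44,0.45]$. Both terms of $\Psi$ have the form $(a+b)H(a/(a+b))$ with $a,b$ affine in $(p,q)$, so $\Psi$ is concave. At the corners of the square we have
\[
\Psi(0.44,0.44)=0.7215\ldots,\qquad
\Psi(0.44,0.45)=0.7217\ldots,\qquad
\Psi(0.45,0.45)=0.7217\ldots,
\]
and $\Psi$ is symmetric. Hence $\Psi>0.721$ on the whole square. So these words make up at most a fraction $|C|e^{-(0.721-o(1))k}$ of $U^k$.

\medskip
The two cases and~\eqref{eq:wild} account for all of $L_k(U)$, which is at least half of $U^k$. It follows that $|C|\geq e^{(0.721-o(1))k}$. Since $\ln2.05<0.718$, this completes the proof.
\end{proof}

\section{Conclusion}

We have shown that separating collections of optimal size cannot be nested. As a result, neither NFAs for the $k$-Distinct language nor pure dynamic programs for \textsc{Weighted $k$-Path} can reach base $2$. On the other hand, a product of collections with different size profiles brings the base below $3.5$ in both models. The following questions remain open.
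\begin{enumerate}
\item What is the exact base for the $k$-Distinct language? It lies between $2.058$ and $3.5$. Our lower bound uses only two layers of the automaton.
\item Are tropical circuits for \textsc{Weighted $k$-Path} exponentially smaller when they may add two large partial solutions than when they must add one arc at a time?
\item How does the base depend on $c$ for alphabets of size $ck$? It equals $2$ for $c=1$.
\end{enumerate}

\end{document}
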